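\documentclass[11pt,reqno]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\1{\mathbf{1}}
\def\eps{\varepsilon}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cI{\mathcal{I}}
\def\cK{\mathcal{K}}
\def\ba{\mathbf{a}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\cor}{cor}

\title{Extremal Gibbs measures of integer-valued Lipschitz functions\\ on regular trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

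\begin{document}
\maketitle

\begin{abstract}
We classify the invariant pure phases of random integer-valued $M$-Lipschitz functions on the $(d+1)$-regular tree. Our main result is that, for all but finitely many pairs $(d,M)$, a Gibbs measure invariant under the parity-preserving automorphisms is extremal if and only if it is a Markov chain with log-concave marginals. For $d$ large in terms of $M$, there are exactly $8M$ such measures up to a shift of the heights, and exactly two of them are invariant under all automorphisms. The key idea is a comparison principle showing that the information at infinity almost surely displaces a log-concave Markov chain by at most one unit.

We also prove a conjecture of Butler, Krishnan, Ray and Spinka~\cite{BKRS}, and extend it to all $M$: for every finite set of allowed boundary values, the finite-volume measures converge along even heights, and along all heights if $d=2$. Finally, we answer a question from~\cite{BKRS} by showing that the limits with $0$ and $\{0,1\}$ boundary conditions found there for $M=1$ are all extremal.
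\end{abstract}

\section{Introduction}

Uniform Lipschitz functions on a regular tree are localized~\cite{PSY} and have many Gibbs measures. Every Gibbs measure is a mixture of extremal ones, the pure phases of the model. Butler, Krishnan, Ray and Spinka~\cite{BKRS} constructed several Gibbs measures as local limits, and proposed the classification of the extremal ones as a long-term goal. They also asked whether their own limits are extremal. This article treats the classification problem for the measures which respect the symmetries of the tree.

Let $d\ge2$ and $M\ge1$ be integers. Let $\T$ be the $(d+1)$-regular tree with a root $\rho$, and let $B_n$ be the ball of radius $n$ around $\rho$. A vertex is even or odd according to its distance from $\rho$. An \textbf{$M$-Lipschitz function} is an integer-valued function $f$ on the vertices which changes by at most $M$ along each edge. A \textbf{Gibbs measure} is a law on such functions under which, given the values outside any finite set, the values inside are uniform among all admissible choices. It is \textbf{extremal} if it is not a non-trivial mixture of Gibbs measures, invariant or not. Equivalently, its tail $\sigma$-field is trivial~\cite{Geo}.

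We call a measure \textbf{even-invariant} if it is invariant under the automorphisms of $\T$ which preserve parity. It is a \textbf{Markov chain} if, given the value at any vertex, the $d+1$ branches at that vertex are independent. A sequence $z\ge0$ on $\Z$ is \textbf{log-concave} if its support is an interval and $z(x)^2\ge z(x-1)z(x+1)$ for all $x$. Our main result is the following.

\begin{thm}\label{thm:main}
There is a constant $C_0$ such that the following holds whenever $\max\{d,M\}\ge C_0$. An even-invariant Gibbs measure is extremal if and only if it is a Markov chain whose one-site marginals are log-concave.
\end{thm}

No relation between $d$ and $M$ is assumed. The `only if' direction is simple and holds for all $(d,M)$. The content of the theorem is the converse, and our proof of it leaves out finitely many pairs $(d,M)$, which we have not determined. For large degree, the criterion yields a complete list.

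\begin{thm}\label{thm:count}
For every $M\ge1$ and all $d\ge d_1(M)$, there are exactly $8M$ extremal even-invariant Gibbs measures, up to adding a constant to $f$. Exactly two of them are invariant under all automorphisms of $\T$.
\end{thm}

In each of these measures, the height is nearly uniform on an interval $[a,b]$ at even vertices and on an interval $[a',b']$ at odd vertices, where $b-a'$ and $b'-a$ belong to $\{M-1,M\}$. The $2M+1$ cases with $b-a'=b'-a=M$ are the phases obtained by a Peierls argument in~\cite[Theorem~1.3]{BKRS}. The other $6M-1$ come from unstable orbits of the tree recursion, and are pure phases nonetheless.

We next turn to local limits. For a finite non-empty $S\subset\Z$, let $\mu^S_{n,d,M}$ be the uniform law on the $M$-Lipschitz functions on $B_n$ whose values on the leaves lie in $S$.

\begin{thm}\label{thm:conv}
For all $d\ge2$, $M\ge1$ and $S$, the measures $\mu^S_{2n,d,M}$ converge locally as $n\to\infty$ to an even-invariant Gibbs measure which is a Markov chain. If $d=2$, the whole sequence $\mu^S_{n,2,M}$ converges.
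\end{thm}

The case $M=1$ is~\cite[Conjecture~5.1]{BKRS}. If $S$ is an interval, the limit has log-concave marginals, so it is extremal in the range of Theorem~\ref{thm:main}. The limits constructed in~\cite{BKRS} for $M=1$ and small $d$ may lie outside this range. We treat them separately, which answers~\cite[Question~5.5]{BKRS}.

\begin{thm}\label{thm:M1}
The measure $\lim_n\mu^{\{0\}}_{n,d,1}$ is extremal for all $2\le d\le7$, and the measure $\lim_n\mu^{\{0,1\}}_{n,d,1}$ is extremal for all $d\ge2$.
\end{thm}

Theorems~\ref{thm:conv} and~\ref{thm:M1} hold with the same proofs on the $d$-ary tree, which is the setting of~\cite{BKRS}.

\paragraph{Background:}
Localization on regular trees was proved by Benjamini, H\"aggstr\"om and Mossel~\cite{BHM} for homomorphisms, and by Peled, Samotij and Yehudayoff~\cite{PSY} for Lipschitz functions. Lammers and Toninelli~\cite{LT} and Heller and Spinka~\cite{HS} used the propagation of log-concavity to prove localization on general trees, and the easy direction of Theorem~\ref{thm:main} rests on the same observation. For $M=1$, it is shown in~\cite{BKRS} that $\mu^{\{0\}}_{n,d,1}$ converges exactly when $d\le7$, and that $\mu^{\{0,1\}}_{n,d,1}$ always converges.

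Gibbs measures which are Markov chains correspond to solutions of a recursion, known as boundary laws~\cite{Zac,Geo}. Abbondandolo and Majer~\cite{AM} recently showed, for a general class of gradient models, that there are at least two invariant Markov chains up to shifts, and infinitely many under a non-degeneracy assumption. See~\cite{AHKM} for the low-temperature regime. Deciding whether a given Markov chain is extremal is the reconstruction problem~\cite{EKPS,BCMR}. For clock models at low temperature, K\"ulske and Schubert~\cite{KS} showed that the chains concentrated on two or more values are not extremal. On the other hand, the invariant Markov chain of the hard-core model with activity one is extremal for every degree~\cite{BW,Mar}, although its boundary law is unstable when the degree is large. The unstable phases in Theorem~\ref{thm:count} are close relatives of this example.

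\paragraph{Proof outline:}
We study the conditional law $m$ of the height at the root given the tail $\sigma$-field, and aim to show that it is deterministic. The main step holds for all $d$ and $M$: in the likelihood ratio order, $m$ lies almost surely below every supersolution of the recursion which is strictly above the boundary law. A log-concave boundary law lies strictly between its own shifts by $\pm1$, so $m$ is trapped between these shifts. The statement was suggested by Sheffield's cluster swapping~\cite{She}. Its proof uses the inequality behind the basic composition theorem of differential privacy~\cite{DR}.

Once $m$ is trapped, we can run a contraction argument. For large $d$, the trap bounds the normalizing factor in the recursion from below, and a second moment computation then works uniformly in $M$. For fixed $d$ and large $M$, the trap is narrow on the scale $M$. There we use mutual information, together with the fact that translation invariance forces the maximal correlation along an edge of the continuous model to be $1/d$. Theorem~\ref{thm:conv} has a separate proof: the recursion is Boyd's power method~\cite{Boyd}, and we apply a {\L}ojasiewicz inequality to its Lyapunov function, as is done in finite dimensions in~\cite{AMA,Usch}.

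\paragraph{Organization:}
Section~\ref{sec:rec} sets up the recursion and gives a priori estimates on its log-concave solutions. The comparison principle is in Section~\ref{sec:trap}. Theorems~\ref{thm:main}, \ref{thm:count} and~\ref{thm:conv} are proved in Sections~\ref{sec:ext}, \ref{sec:count} and~\ref{sec:conv}. Section~\ref{sec:open} lists open questions. The proof of Theorem~\ref{thm:M1} involves explicit numerical estimates and is deferred to Section~\ref{sec:M1}.

\section{The recursion and its log-concave solutions}\label{sec:rec}

Put $N:=2M+1$ and $I_x:=\{x-M,\dots,x+M\}$. For a sequence $z$ on $\Z$ we write $z(A):=\sum_{x\in A}z(x)$, with shorthands such as $z[a,b]$ and $z(\ge x)$. Define
\[
Kz(x):=z(I_x),\qquad F(z):=\frac{(Kz)^d}{\sum_x Kz(x)^d},\qquad Tz(x):=z(x-1),\qquad r_z(x):=\frac{z(x+1)}{z(x)}.
\]
For $x<x'$ let $(z\wedge\tilde z)(x,x'):=z(x)\tilde z(x')-z(x')\tilde z(x)$. For non-negative sequences, we write $z\preceq\tilde z$ if $z\wedge\tilde z\ge0$. For positive sequences this means $r_z\le r_{\tilde z}$, and for probability distributions it implies stochastic domination. Log-concavity of $z$ is equivalent to $z\preceq Tz$. The Cauchy--Binet formula gives
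\begin{equation}\label{eq:CB}
(Kz\wedge K\tilde z)(x,x')=\sum_{y<y'}\big(\1_{I_x}(y)\1_{I_{x'}}(y')-\1_{I_x}(y')\1_{I_{x'}}(y)\big)\,(z\wedge\tilde z)(y,y'),
\end{equation}
and every coefficient in this sum is $0$ or $1$. Hence $K$ and $F$ preserve both $\preceq$ and log-concavity.

A \textbf{cycle} is a pair $(u,v)$ of probability distributions with $u=F(v)$ and $v=F(u)$; we allow $u=v$. Both are necessarily positive everywhere. Given a cycle, we always write
\[
p:=Kv,\qquad q:=Ku,\qquad P(x,y):=\frac{v(y)\1_{I_x}(y)}{p(x)},\qquad P'(y,x):=\frac{u(x)\1_{I_y}(x)}{q(y)},
\]
and let $\pi\propto p^{d+1}$ and $\pi'\propto q^{d+1}$ be probability distributions. Weight each $M$-Lipschitz function on $B_n$ by the product over the leaves of $u(f(\cdot))$ if $n$ is even, and of $v(f(\cdot))$ if $n$ is odd. For $n\ge1$ these laws are consistent, and they define an even-invariant Gibbs measure $\mu_{u,v}$. It is a Markov chain with marginals $\pi,\pi'$ and transition matrices $P,P'$. Exchanging $u$ and $v$, or reflecting both, gives another cycle. Each statement about cycles below therefore has symmetric versions, which we use freely.

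\begin{lemma}\label{lem:markov}
Every even-invariant Gibbs measure which is a Markov chain equals $\mu_{u,v}$ for a unique cycle, and its marginals are log-concave if and only if $u$ and $v$ are. Every extremal Gibbs measure is a Markov chain with log-concave marginals.
\end{lemma}

\begin{proof}
Consider such a chain, with marginals $\pi,\pi'$ and transition matrices $P,P'$. Apply the Gibbs property at an even vertex all of whose neighbours have height $y$. It shows that $v(y):=\pi(x)^{1/(d+1)}P(x,y)$ does not depend on $x\in I_y$. Summing over $y$ gives $\pi=(Kv)^{d+1}$. Define $u$ in the same way from $\pi'$ and $P'$. For $|x-y|\le M$, an edge carries $(x,y)$ with probability
\[
Kv(x)^d\,v(y)=Ku(y)^d\,u(x).
\]
This probability is positive if and only if $v(y)>0$, and also if and only if $u(x)>0$. So $u$ and $v$ are positive everywhere, and $(Kv)^d/u$ and $(Ku)^d/v$ are constant. In particular $u\propto\pi^{d/(d+1)}$ lies in $\ell^d$, so $v\propto(Ku)^d$ is summable, and likewise for $u$. Normalizing $u$ and $v$ proves the first assertion.

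If $\mu$ is extremal, backward martingale convergence shows that it is a local limit of uniform measures on $B_n$ with prescribed values on the leaves. These are Markov chains. Their marginals are built from point masses by applying $K$ and taking products, so they are log-concave. Both properties pass to the limit.
\end{proof}

The \textbf{width} of a probability distribution $z$ is $W_z:=1/\max z$. Unless stated otherwise, $c,C>0$ are absolute constants which may change from line to line.

\begin{lemma}\label{lem:lc}
Let $z$ be a log-concave probability distribution with a mode $x_*$.
\begin{itemize}
\item[a.] For $x\ge x_*$ and $j\ge0$, we have $z(\ge x)\le W_zz(x)$ and $z(\ge x+j)\le e^{-j/W_z}z(\ge x)$.
\item[b.] The set $\{x:z(x)\le\theta\max z\}$ has mass at most $2\theta$.
\item[c.] If $A$ or its complement is an interval, then $\sum_{x\in A}\sqrt{z(x)}\le C\sqrt{W_z\,z(A)}$.
\end{itemize}
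\end{lemma}

\begin{proof}
The ratio $z(x)/z(\ge x)$ is non-decreasing and is at least $1/W_z$ at $x_*$. This gives (a), which gives (b). For (c), split $A$ into at most three intervals, each lying on one side of $x_*$. Cut such an interval $A'$ into blocks of length $\lceil W_z\rceil$, starting from the end nearest to $x_*$. As in (a), block number $k\ge0$ has mass at most $e^{-k}z(A')$. Now apply Cauchy--Schwarz in each block.
\end{proof}

\begin{lemma}\label{lem:apriori}
Let $(u,v)$ be a log-concave cycle.
\begin{itemize}
\item[a.] $r_u(x)\le r_v(x-M)^d$ for all $x$.
\item[b.] There is $\eps=\eps(u,v)>0$ such that $r_u(x-1)\ge(1+\eps)r_u(x)$ for all $x$.
\item[c.] The modes of $u$ and $v$ are within distance $M$ of each other, and $W_u\le CM$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $r_u=r_p^d$ and $r_p=Pr_v$. Since $r_v$ is non-increasing, (a) follows.

For (b), put $\kappa_z(x):=1-r_z(x)/r_z(x-1)$. Apply~\eqref{eq:CB} to $v$ and $Tv$ with $x'=x+1$, and keep the terms with $y=x-M$. This gives
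\begin{equation}\label{eq:kappa}
\kappa_p(x)\ge P(x,x-M)\sum_{j\in I_x}P(x,j)\Big(1-\frac{r_v(j)}{r_v(x-M-1)}\Big)\ge P(x,x-M)\,\kappa_v(x-M).
\end{equation}
If $\kappa_u(x)=0$, the first inequality shows that $\kappa_v$ vanishes on $I_x$. Iterating, $u$ would be a geometric sequence on $\Z$, which is impossible. So $\kappa_u,\kappa_v>0$. By (a), $r_v(x)\to0$ as $x\to\infty$, so $P(x,x-M)\ge3/4$ for large $x$. As $\kappa_u\ge\kappa_p(2-\kappa_p)$, we get from~\eqref{eq:kappa} that $\kappa_u(x)\ge\min\{\kappa_v(x-M),1/2\}$ for such $x$. With its symmetric versions, this proves (b).

For (c), let $x_*,y_*$ be modes of $u,v$. By (b), $r_p=Pr_v<1$ on $[y_*+M,\infty)$, so $x_*\le y_*+M$. Next put $g:=Tu/u-1$ and $g':=Tv/v-1$. Then $Pg'=(1+g)^{1/d}-1\le g/d$, and similarly $P'g\le g'/d$. Let $t\ge\max\{x_*,y_*\}+M$. Both $g$ and $g'$ are non-negative on $(t-M,\infty)$ and positive on $(t,\infty)$. Let $X,Y$ be the heights at the even and odd ends of an edge under $\mu_{u,v}$, and set $\theta(t):=\pi(>t)+\pi'(>t)$. Since $s+1/s\ge2$ for $s>0$,
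\[
\theta(t+M)\le2\,\P(X>t,\,Y>t)\le\E\Big[\frac{g'(Y)}{g(X)};X>t\Big]+\E\Big[\frac{g(X)}{g'(Y)};Y>t\Big]\le\frac{\theta(t)}d .
\]
The left tail is similar. Thus $\pi$ gives mass at least $1/2$ to an interval of length $CM$, and $W_\pi\le CM$. Finally, $W_u=\sum_x(W_\pi\pi(x))^{d/(d+1)}\le\sum_x\sqrt{W_\pi\pi(x)}\le CW_\pi$ by Lemma~\ref{lem:lc}(c).
\end{proof}

\section{Trapping the conditional law of the root}\label{sec:trap}

Fix a cycle $(u,v)$. Consider the Markov chain on the $d$-ary tree in which the root has law $u$ and the transition matrices alternate between $P$ and $P'$. Let $m_n$ be the conditional law of the height at the root given all heights at depth at least $n$. By backward martingale convergence and Scheff\'e's lemma, $m_n$ converges almost surely in $\ell^1$ to a random probability distribution $m$ with $\E m=u$. As in Lemma~\ref{lem:markov}, $m$ is log-concave. Define $m'$ in the same way with $u$ and $v$ exchanged, and put
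\[
L:=m/u,\qquad L':=m'/v .
\]
Let $m_1',\dots,m_d'$ now denote independent copies of $m'$, and set
\[
G(x):=\prod_{i=1}^dKm'_i(x),\qquad Z:=\sum_xG(x),\qquad\bar Z:=\E Z=\sum_xp(x)^d .
\]

\begin{lemma}\label{lem:rde}
For every measurable $\Phi\ge0$,
\begin{equation}\label{eq:rde}
\E\,\Phi(m)=\E[Z\,\Phi(G/Z)]/\bar Z .
\end{equation}
If $m=u$ almost surely, then $\mu_{u,v}$ is extremal.
\end{lemma}

\begin{proof}
Take counting measure for the root height $x$, and $d$ independent chains whose roots $Y_i$ have law $v$. Restricting to the event that all $Y_i$ lie in $I_x$ and dividing by $\bar Z$ gives the chain with root law $u$. Bayes' rule now gives~\eqref{eq:rde} at finite depth. We pass to the limit for bounded continuous $\Phi$, which suffices.

If $m=u$, then $m'=v$ by the symmetric version of~\eqref{eq:rde}. Under $\mu_{u,v}$, condition on the heights at distance at least $k+n$ from $\rho$. The conditional law on $B_k$ weights each Lipschitz function by a product over the leaves of $B_k$, the factor at a leaf being the depth-$n$ conditional law computed in the subtree below it. The law of $f$ on this subtree is absolutely continuous with respect to one of our two chains, so the factor converges almost surely in $\ell^1$ to $u$ or $v$, according to the parity of $k$. Hence the tail $\sigma$-field is independent of $f|_{B_k}$ for every $k$, and is trivial.
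\end{proof}

For $\Phi$ homogeneous of degree one, \eqref{eq:rde} takes the form
\begin{equation}\label{eq:hom}
\E\,\Phi(L)=\E\,\Phi\Big(\prod_{i=1}^dPL'_i\Big),\qquad L_i':=m_i'/v .
\end{equation}
We can now prove the comparison principle.

\begin{prop}\label{prop:trap}
Let $\tilde u$ be a positive probability distribution with $F(F(\tilde u))\preceq\tilde u$ and $r_{\tilde u}\ge(1+\eps)r_u$ for some $\eps>0$. Then almost surely $m\preceq\tilde u$ and $m'\preceq F(\tilde u)$.
\end{prop}

\begin{proof}
Let $t\ge0$ be the least number such that
\begin{equation}\label{eq:t1}
\E\,(m\wedge\tilde u)^-\le t\,(u\wedge\tilde u)\qquad\text{at all pairs }x<x'.
\end{equation}
After division by $u(x')\tilde u(x)$, this reads
\begin{equation}\label{eq:t2}
\E\big(L(x')-\lambda L(x)\big)^+\le t(\lambda-1),\qquad\text{where }\lambda=\frac{\tilde u(x')u(x)}{\tilde u(x)u(x')}\ge1+\eps .
\end{equation}
The left side is at most $1$, so $t\le1/\eps$.

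Put $\tilde v:=F(\tilde u)\succeq v$. By~\eqref{eq:CB} and~\eqref{eq:t1}, $\E(Km\wedge K\tilde u)^-\le t\,(Ku\wedge K\tilde u)$. Fix $y<y'$ and write $A:=P'L(y')$ and $B:=P'L(y)$. The last inequality says that
\[
\E(A-\lambda_0B)^+\le t(\lambda_0-1),\qquad\text{where }\lambda_0^d=\frac{\tilde v(y')v(y)}{\tilde v(y)v(y')} .
\]
Let $(A_i,B_i)$ be independent copies of $(A,B)$. We have
\[
\Big(\prod_iA_i-\prod_i\lambda_0B_i\Big)^+\le\prod_iA_i-\prod_i\min\{A_i,\lambda_0B_i\}\le\sum_i(A_i-\lambda_0B_i)^+\prod_{j\ne i}A_j .
\]
Since $\E A=1$, the symmetric version of~\eqref{eq:hom} yields
\begin{equation}\label{eq:t3}
\E\big(L'(y')-\lambda L'(y)\big)^+\le t\,d(\lambda^{1/d}-1)\qquad\text{for every }\lambda\ge\lambda_0^d .
\end{equation}
As $d(\lambda^{1/d}-1)\le\lambda-1$, this shows that~\eqref{eq:t1} also holds for $(m',v,\tilde v)$, with the same $t$.

Now repeat the argument starting from $(m',v,\tilde v)$. Because $F(\tilde v)\preceq\tilde u$, the analogue of~\eqref{eq:t3} applies to the value of $\lambda$ in~\eqref{eq:t2}. By concavity, $d(\lambda^{1/d}-1)\le\theta(\lambda-1)$ for all $\lambda\ge1+\eps$, where $\theta:=d((1+\eps)^{1/d}-1)/\eps<1$. So~\eqref{eq:t2} holds with $\theta t$ in place of $t$, and therefore $t=0$.
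\end{proof}

By Lemma~\ref{lem:apriori}(b), a log-concave cycle allows the choice $\tilde u=Tu$.

\begin{corollary}\label{cor:trap}
If $(u,v)$ is log-concave, then almost surely $T^{-1}u\preceq m\preceq Tu$ and $T^{-1}v\preceq m'\preceq Tv$. In particular, $m(x)\le u[x-1,x+1]\le3/W_u$ for all $x$.
\end{corollary}

\section{Extremality of log-concave Markov chains}\label{sec:ext}

By Lemmas~\ref{lem:markov} and~\ref{lem:rde}, Theorem~\ref{thm:main} follows from the next two propositions. Throughout this section, $(u,v)$ is a log-concave cycle.

\begin{prop}\label{prop:larged}
There is an absolute constant $d_0$ such that $m=u$ almost surely whenever $d\ge d_0$.
\end{prop}

\begin{prop}\label{prop:largeM}
For every $d\ge2$ there is $M_0(d)$ such that $m=u$ almost surely whenever $M\ge M_0(d)$.
\end{prop}

\subsection{Large degree}

Here $d$ is assumed to be larger than a suitable absolute constant. We first show that a single window $I_x$ carries almost all the mass of $v$, and then that the same is true for $m'$.

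\begin{lemma}\label{lem:window}
We have $\max p\ge1-Ce^{-cd}$. Consequently, for all $\theta>0$,
\begin{equation}\label{eq:level}
u(\{p\le\theta\})\le4\theta^d\qquad\text{and}\qquad v(\{q\le\theta\})\le4\theta^d .
\end{equation}
\end{lemma}

\begin{proof}
We bound $p_*:=\max p$ and $q_*:=\max q$ together. Both are at least $c$, by Lemmas~\ref{lem:lc}(a) and~\ref{lem:apriori}(c). Consider the intervals $J=[a,b]:=\{p\ge0.9p_*\}$ and $J'=[a',b']:=\{q\ge0.9q_*\}$. By Lemma~\ref{lem:lc}(b), $u(J^c)$ and $v(J'^c)$ are at most $\eps:=2(0.9)^d$. We may assume that $|J'|\le|J|$ and, after a reflection, that $b\ge b'$.

If $|J'|\le N$, then $p_*\ge1-\eps$. Thus $p>1/2$ on $J$, so $I_a$ and $I_b$ intersect and $|J|\le N$. This gives $q_*\ge1-\eps$.

Suppose instead that $|J'|>N$, so that $b-a\ge N$. We have $v[b-M,b]\ge0.9p_*-\eps$. Since $p(b-M)\le p_*$, the interval $A:=[b-2M,b-M-1]$ satisfies $v(A)\le0.1p_*+\eps$. The set $I_a\setminus A$ lies to the left of $A$ and has $v$-mass at least $0.8p_*-\eps$. So on each side of $A$ there is a point where $v\ge p_*/(2N)$. Unimodality gives $v(A)\ge Mp_*/(2N)\ge p_*/6$, a contradiction.

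Finally, \eqref{eq:level} follows from Lemma~\ref{lem:lc}(b), since $p_*^d,q_*^d\ge1/2$.
\end{proof}

Let $x_0$ be a median of $u$, so that $u(\le x_0)$ and $u(\ge x_0)$ are at least $1/2$. Let $y_0$ be a median of $v$.

\begin{lemma}\label{lem:median}
Almost surely, $m(\le x_0)\ge\frac1{20}$, $m(\ge x_0)\ge\frac1{20}$ and $m'(I_{x_0})\ge1-Ce^{-cd}$.
\end{lemma}

\begin{proof}
By reflection, it is enough to bound $m(\le x_0)$ and $m'(>x_0+M)$. If $u(<x_0)\ge1/20$, then Corollary~\ref{cor:trap} and~\eqref{eq:level} give $m(\le x_0)\ge u(<x_0)$ and $m'(>x_0+M)\le v(\ge x_0+M)\le4(0.95)^d$.

Otherwise $u(x_0)\ge0.45$, and we need a supersolution smaller than $Tu$. Since $u(>x_0)\le1/2$, we have $r_u(x_0)\le10/9$ and, by unimodality, $u(x_0+2M)\le1/4$. Define a probability distribution $\tilde u\preceq Tu$ by
\[
r_{\tilde u}(x_0):=\min\{r_u(x_0-1),\,3/2\},\qquad r_{\tilde u}(x):=r_u(x-1)\quad\text{for }x\ne x_0 .
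\]
For $j\ge0$ we have $\tilde u(x_0+1+j)/\tilde u(x_0)\le\frac32u(x_0+j)/u(x_0)$. Therefore
\[
\tilde u(>x_0)\le\tfrac{10}3\,\tilde u(x_0)\qquad\text{and}\qquad\tilde u(x_0+2M+1)\le\tfrac56\,\tilde u(x_0).
\]
It follows that $r_{K\tilde u}(x_0+M)\le25/26$. So $\tilde v:=F(\tilde u)$ satisfies $r_{\tilde v}(x_0+M)\le(25/26)^d$, and
\[
r_{F(\tilde v)}(x_0)\le\big(1+r_{\tilde v}(x_0+M)\big)^d\le3/2 .
\]
Also $F(\tilde v)\preceq Tu$ by monotonicity, and hence $F(\tilde v)\preceq\tilde u$. Proposition~\ref{prop:trap} gives $m\preceq\tilde u$ and $m'\preceq\tilde v$. Thus $m(\le x_0)\ge\tilde u(\le x_0)\ge3/13$. As $m'$ is log-concave, also $m'(>x_0+M)\le(25/26)^d$.
\end{proof}

The next lemma says that $u$ is close to uniform on an interval.

\begin{lemma}\label{lem:sharp}
For $\delta>0$ let $A_\delta:=\{x:\delta\le p(x)^d\le1-\delta\}$. If $d\ge d(\delta)$, then $|A_\delta|\le\delta W_u$.
\end{lemma}

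\begin{proof}
If not, we may assume that $A_\delta$ has more than $\delta W_u/2$ points in $[x_0,\infty)$. Let $x$ be the least of them. Since $u\ge p^d/W_u$, we have $u(\ge x)\ge\delta^2/2$, so $q\le1-\delta^2/2$ to the left of $x-M$. By~\eqref{eq:level} and Lemma~\ref{lem:median},
\[
1-p(x)\le v(<x-M)+v(>x_0+M)\le4(1-\delta^2/2)^d+Ce^{-cd}.
\]
For large $d$ this contradicts the bound $1-p(x)\ge\delta/d$, which holds on $A_\delta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:larged}]
Define
\[
\eta:=\sup_x\frac{\Var m'(I_x)}{p(x)(1-p(x))},\qquad\eta':=\sup_y\frac{\Var m(I_y)}{q(y)(1-q(y))}.
\]
We first check that $\eta\le24/25$. Let $\xi:=m'(I_x)$, and apply Lemma~\ref{lem:median} to both $(u,v)$ and $(v,u)$. If $y_0\notin I_x$, then $1-\xi\ge1/20$. If $y_0\in I_x$, then $I_x$ contains $I_{x_0}\cap(-\infty,y_0]$ or $I_{x_0}\cap[y_0,\infty)$, so $\xi\ge1/25$. In both cases
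\[
p(x)(1-p(x))-\Var\xi=\E[\xi(1-\xi)]\ge p(x)(1-p(x))/25 .
\]

By independence, and then by convexity in $\eta\in[0,24/25]$,
\[
\Var G\le p^d\big[(p+\eta(1-p))^d-p^d\big]\le\tfrac{25}{24}\,\eta\,\bar Z\,u\,\beta,\qquad\text{where }\beta:=\Big(1-\frac{1-p}{25}\Big)^d-p^d\le1 .
\]
Fix a small $\delta>0$. If $p(x)^d>1-\delta$, then $\beta(x)\le\delta$. If $p(x)^d<\delta$ and $d$ is large, then $d(1-p(x))\ge\frac12\log(1/\delta)$, so $\beta(x)\le\delta^{1/50}$. Thus $\beta\le\delta^{1/50}$ outside $A_\delta$.

Next we bound $Z$ from below. Lemma~\ref{lem:median} gives $G(x_0)\ge1/2$. In particular $Z>0$, so by~\eqref{eq:rde} the laws of $G/Z$ and $m$ have the same null sets. Corollary~\ref{cor:trap} then gives $G(x_0)/Z\le3/W_u$. Hence $Z\ge W_u/6$ almost surely.

Fix $y$, write $s:=q(y)$ and put $\phi:=\1_{I_y}-s$. The sum $\sum\phi\,G$ has mean $\bar Z\sum\phi\,u=0$. By~\eqref{eq:rde} and Minkowski's inequality,
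\[
\Var m(I_y)=\frac1{\bar Z}\,\E\,\frac{(\sum\phi\,G)^2}{Z}\le\frac{C\eta}{W_u}\Big(\sum|\phi|\sqrt{u\beta}\Big)^2 .
\]
Lemma~\ref{lem:lc}(c), applied to $I_y$ and its complement, gives $\sum|\phi|\sqrt u\le C\sqrt{W_u\,s(1-s)}$. Cauchy--Schwarz and Lemma~\ref{lem:sharp} give $\sum_{A_\delta}|\phi|\sqrt u\le\sqrt{\delta W_u\,s(1-s)}$. Altogether $\eta'\le C\delta^{1/50}\eta$. For a suitable absolute $\delta$ we get $\eta'\le\eta/2$, and by symmetry $\eta\le\eta'/2$. So $\eta=0$, which means that $G=p^d$ and $m=u$.
\end{proof}

\subsection{Large Lipschitz constant}

Here $d$ is fixed, and constants may depend on it. For a positive summable $z$, let $(X,Y)$ have law proportional to $u(x)z(y)\1_{|x-y|\le M}$. Let $\cor(u,z)$ be its maximal correlation, that is, the norm of $\phi(Y)\mapsto\E[\phi(Y)\mid X]$ on centred square-integrable variables.

\begin{lemma}\label{lem:cor}
As $M\to\infty$, we have $\cor(u,z)\to1/d$, uniformly over all log-concave cycles $(u,v)$ and all $z$ with $T^{-1}v\preceq z\preceq Tv$.
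\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:largeM} assuming Lemma~\ref{lem:cor}]
Fix $\gamma\in(d^{-2},d^{-1})$, and take $M$ so large that $\cor(u,z)^2\le\gamma$ in the lemma. Write $\Ent_\pi(g):=\pi(g\log g)-\pi(g)\log\pi(g)$, where $\pi(\cdot)$ denotes expectation, and put
\[
\cI:=\E\Ent_\pi(L),\qquad\cI':=\E\Ent_{\pi'}(L').
\]
Then $\cI$ is the mutual information between $X\sim\pi$ and an observation whose law, given $X=x$, is that of $m$ tilted by $L(x)$. It is at most the entropy of $\pi$, hence finite. By~\eqref{eq:hom}, it is also the information carried by $d$ observations which are conditionally independent given $X$. Subadditivity of mutual information for such observations gives $\cI\le d\,\E\Ent_\pi(PL')$.

To compare $\Ent_\pi(PL')$ with $\Ent_{\pi'}(L')$ we interpolate, in the spirit of~\cite{CRS}. Fix a realization of $L'$, and let $g:=L'/\pi'(L')$ and $g_t:=1+t(g-1)$. Since $\pi(Pg)=\pi'(g)=1$, Taylor's formula gives
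\[
\Ent_{\pi'}(g)=\int_0^1(1-t)\,\pi'\Big(\frac{(g-1)^2}{g_t}\Big)dt,\qquad
\Ent_{\pi}(Pg)=\int_0^1(1-t)\,\pi\Big(\frac{(Pg-1)^2}{Pg_t}\Big)dt .
\]
The sequence $z:=vg_t$ is a positive combination of $v$ and $m'$, so $T^{-1}v\preceq z\preceq Tv$ by Corollary~\ref{cor:trap}. For the corresponding pair $(X,Y)$ and $\phi:=(g-1)/g_t$, the variable $\phi(Y)$ is centred. The two expectations in the integrands are the second moments of $\phi(Y)$ and of $\E[\phi(Y)\mid X]$. Hence $\Ent_\pi(PL')\le\gamma\Ent_{\pi'}(L')$, and $\cI\le d\gamma\,\cI'$. By symmetry $\cI'\le d\gamma\,\cI$. So $\cI=0$, and $m=u$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cor}]
Take any sequence of triples $(u,v,z)$ with $M\to\infty$. It suffices to prove the convergence along a subsequence. We may assume that $0$ is a mode of $u$ and that $z(0)=v(0)$.

\emph{Step 1: the scaling limit.} The distribution $p/N$ is log-concave of width at least $N$. By Lemma~\ref{lem:lc}(b), there are at least $N/2$ points where $p\ge\frac14\max p$. Together with Lemma~\ref{lem:apriori}(c), this gives $cM\le W_u,W_v\le CM$. By Lemma~\ref{lem:lc}(a), the unimodal densities $Mu(\lfloor Ms\rfloor)$ and $Mv(\lfloor Ms\rfloor)$ on $\R$ are bounded by $Ce^{-c|s|}$. By Helly's theorem, they converge in $L^1$ along a subsequence, to densities $U$ and $V$. The cycle equations then show that the convergence is uniform and that
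\begin{equation}\label{eq:cont}
U\propto(\cK V)^d,\qquad V\propto(\cK U)^d,\qquad\text{where }\cK V(s):=\int_{s-1}^{s+1}V .
\end{equation}
So $U$ and $V$ are positive, continuously differentiable and log-concave. As $z(y)/z(0)$ lies between $v(y+1)/v(1)$ and $v(y-1)/v(-1)$, also $Mz(\lfloor Ms\rfloor)\to V(s)$ locally uniformly.

\emph{Step 2: convergence of the maximal correlation.} The number $\cor(u,z)$ is the second singular value of the matrix $Q\ge0$ given by
\[
Q(x,y)^2=\frac{u(x)}{q(y)}\cdot\frac{z(y)}{Kz(x)}\,\1_{|x-y|\le M}.
\]
The kernel $MQ(\lfloor Ms\rfloor,\lfloor Mt\rfloor)$ has the same non-zero singular values, and converges to its continuous analogue in $L^2$ of every compact set. We check that its tails are uniformly small in $L^2$.

For $x\ge CM$, log-concavity gives $r_u(x),r_v(x)\le e^{-c/M}$. Iterating Lemma~\ref{lem:apriori}(a) and using $r_z(x)\le r_v(x-1)$, we find that $r_u,r_z\le\exp(-cd^k/M)$ on $[(k-1)M,\infty)$ for all $k\ge C$. Suppose that $kM\le x<(k+1)M$ and $x\le y\le x+M$. Comparing $z(y)$ with the values of $z$ on $[x-M,x-M/2]$ gives $z(y)/Kz(x)\le\frac2Me^{-cd^k}$. Since $\sum_{x\in I_y}u(x)/q(y)=1$, these pairs contribute at most $4e^{-cd^k}$ to $\sum Q^2$. The pairs with $y\le x$, and those in the left tail, are handled in the same way.

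So the kernels converge in Hilbert--Schmidt norm. Hence $\cor(u,z)$ tends to the maximal correlation $\varrho$ of a pair $(X,Y)$ with density proportional to $U(s)V(t)\1_{|s-t|\le1}$.

\emph{Step 3: computing $\varrho$.} Let $\sigma_U:=-(\log U)'$ and $\sigma_V:=-(\log V)'$. These functions are non-decreasing and non-constant. As $X$ has density proportional to $(\cK V)^{d+1}$, the variable $\sigma_U(X)$ is centred and square-integrable. By~\eqref{eq:cont},
\[
\E[\sigma_V(Y)\mid X=s]=-\frac{(\cK V)'(s)}{\cK V(s)}=\frac{\sigma_U(s)}d ,
\]
and symmetrically. So $\sigma_U$ is an eigenfunction, with eigenvalue $d^{-2}$, of the operator $\Pi:=\E[\,\E[\,\cdot\mid Y]\mid X]$ on centred square-integrable functions of $X$.

The operator $\Pi$ is compact and positive semi-definite, has norm $\varrho^2$, and preserves non-decreasing functions. These span a dense subspace, so some non-decreasing $\phi$ has a non-zero projection $\phi_*$ onto the top eigenspace. Then $\phi_*=\lim_n\varrho^{-2n}\Pi^n\phi$ is non-decreasing. Two non-constant non-decreasing functions of $X$ have positive covariance, so $\phi_*$ is not orthogonal to $\sigma_U$. Their eigenvalues must therefore agree, and $\varrho=1/d$.
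\end{proof}

\section{Counting the extremal measures for large degree}\label{sec:count}

In this section we prove Theorem~\ref{thm:count}. We fix $M$, let $d\to\infty$, and allow constants to depend on $M$. A \textbf{type} is a pair of non-empty integer intervals $[a,b]$, $[a',b']$ such that
\[
g:=a'-b+M\quad\text{and}\quad g':=a-b'+M\quad\text{belong to }\{0,1\}.
\]
The cardinalities $k,k'$ of the two intervals add up to $2M+2-g-g'$. So up to shifts there are $\sum_{g,g'}(2M+1-g-g')=8M$ types, and the two intervals coincide for exactly two of them. Theorem~\ref{thm:count} is therefore a consequence of Theorem~\ref{thm:main}, Lemma~\ref{lem:markov} and the next proposition. Note that $\mu_{u,v}$ is invariant under all automorphisms exactly when $u=v$.

\begin{prop}
For $d$ large, there is exactly one log-concave cycle for each type, and there are no others. For the cycle of a given type, $u$ and $v$ converge to the uniform distributions on $[a,b]$ and $[a',b']$ as $d\to\infty$.
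\end{prop}

\begin{proof}
\emph{Step 1: every cycle has a type.} Take a sequence of log-concave cycles with $d\to\infty$, shifted so that $0$ is a mode of $u$. Since the widths are bounded, Lemma~\ref{lem:sharp} shows that $A_\delta$ is eventually empty for each small $\delta$. So along a subsequence, $u$ and $v$ converge in $\ell^1$ to the uniform distributions on some intervals $[a,b]$ and $[a',b']$. As $p\to1$ on $[a,b]$, we have $[a',b']\subset I_a\cap I_b$, that is, $g,g'\ge0$.

Suppose that $g\ge1$. Since $u(b+1)\to0$, we have $d(1-p(b+1))\to\infty$. By~\eqref{eq:level}, $v(>b+M)\le4u(>b)^d$ is exponentially small. This gives the first of the following statements, and the second is symmetric:
\begin{equation}\label{eq:soft0}
d\,v(\le b-M)\to\infty,\qquad d\,u(\ge a'+M)\to\infty .
\end{equation}
If $g\ge2$, the first statement and Lemma~\ref{lem:lc}(a) give $v(a'-2)\ge1/d$, so $v(a'-1)\ge c/\sqrt d$ by log-concavity. Then~\eqref{eq:level} gives $u(\ge a'+M)\le4e^{-c\sqrt d}$, contradicting the second. Thus $g\le1$, and likewise $g'\le1$.

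\emph{Step 2: coordinates.} Fix a type. We describe $u$ by the ratios $r_u(x)$ for $x\ge a$ and $1/r_u(x)$ for $x<a$, and describe $v$ similarly. The ratios between two points of $[a,b]$, or of $[a',b']$, are \emph{bulk} coordinates. If $g=1$, we call
\[
\xi:=u(b+1)/u(b)\qquad\text{and}\qquad\zeta:=v(a'-1)/v(a')
\]
\emph{soft} coordinates. If $g'=1$, the same name is given to $v(b'+1)/v(b')$ and $u(a-1)/u(a)$. All other coordinates are \emph{hard}.

The cycle equations say that each coordinate equals $s^d$, where $s$ is the corresponding ratio of $Kv$ or $Ku$. Consider a small sup-norm neighbourhood of the point at which the bulk coordinates are $1$ and the others are $0$. There each $s$ is one of finitely many rational functions of at most $N$ coordinates, with bounded derivatives. We record their form for the coordinates of $u$ with $x\ge a$; the others are symmetric.
\begin{itemize}
\item For a hard coordinate we have $x\ge a'+M$. At the centre of the neighbourhood, $s=(j-1)/j$ for some $1\le j\le N$. So $s\le1-c$ throughout.
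\item For a bulk coordinate, $s-1=(v(x+M+1)-v(x-M))/p(x)$. Each of the two terms has a hard coordinate as a factor, since $x+M+1>b'+g'$ and $x-M<a'-g$.
\item The equation $\xi=s^d$ can be solved for $\zeta$. As $b-M=a'-1$, it is equivalent to
\begin{equation}\label{eq:soft}
\zeta=(\xi^{-1/d}-1)\,\frac{v[a',b+M]}{v(a')}+\xi^{-1/d}\,\frac{v(b+M+1)}{v(a')} .
\end{equation}
The last fraction has a hard coordinate as a factor.
\end{itemize}
Let $\cD$ be the set on which the hard coordinates lie in $[0,d^{-4}]$, the bulk coordinates are within $d^{-2}$ of $1$, and the soft coordinates lie in $[\frac{\log d}{2d},\frac{2N\log d}d]$.

The cycles of Step 1 eventually belong to $\cD$. Indeed, their hard coordinates are at most $e^{-cd}$, so their bulk coordinates are $1+O(de^{-cd})$. If $g=1$, then $\xi,\zeta\ge1/d$ by~\eqref{eq:soft0}. So~\eqref{eq:soft} and its symmetric version give $\zeta\sim k'\log(1/\xi)/d$ and $\xi\sim k\log(1/\zeta)/d$. Hence $\zeta\sim k'\log d/d$ and $\xi\sim k\log d/d$.

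\emph{Step 3: existence and uniqueness in $\cD$.} Define a map $\Psi$ on $\cD$ by using $s^d$ for the hard and bulk coordinates, and~\eqref{eq:soft} and its symmetric versions for the soft ones. Its fixed points are exactly the cycles in $\cD$. The hard components of $\Psi$ and their derivatives are exponentially small. The bulk components are $1+O(d^{-3})$, with derivatives $O(d)$ in the hard coordinates and $O(d^{-3})$ in the others. The soft components are asymptotic to $k\log d/d$ or $k'\log d/d$, with derivatives $O(1/\log d)$ in the soft coordinates and $O(1)$ in the others. So $\Psi$ maps $\cD$ to itself. It is a contraction for the sup norm in which the hard, bulk and soft coordinates have weights $d^4$, $d^2$ and $d$. Thus $\cD$ contains exactly one cycle.

\emph{Step 4: this cycle is log-concave.} If $b'-M\le x\le a'+M$, a range which includes $[a,b]$, then
\[
p(x+1)-2p(x)+p(x-1)=[v(x+M+1)-v(x+M)]+[v(x-M-1)-v(x-M)]\le0 .
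\]
So $u$ is log-concave at $x$. For the right tail, we show by induction on the position that $r_u(x)\le r_u(x-1)/2$ for $x>b$, together with the same inequality for $v$ beyond $b'$. If $g=1$ and $x=b+1$, we are comparing a hard coordinate with a soft one. If $a'+M<x\le b'+M$, then $r_u(x)/r_u(x-1)=(1-j^{-2}+o(1))^d$ with $j=b'+M-x+1$. Finally, $p(x)=(1+o(1))v(x-M)$ uniformly in $x\ge b'+M$. So for $x>b'+M$ the induction hypothesis gives $r_u(x)/r_u(x-1)\le(\frac12+o(1))^d$. The left tail is symmetric.
\end{proof}

\section{Convergence for every finite boundary set}\label{sec:conv}

In this section we prove Theorem~\ref{thm:conv}. Let $z_0$ be uniform on $S$ and put $z_{n+1}:=F(z_n)$. The marginal of $\mu^S_{n,d,M}$ on $B_k$ weights each Lipschitz function by the product of $z_{n-k}(f(\cdot))$ over the leaves of $B_k$. It therefore suffices to prove the following two propositions. Neither assumes log-concavity.

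\begin{prop}\label{prop:conv}
The pair $(z_{2n},z_{2n+1})$ converges in $\ell^1$ to a cycle.
\end{prop}

\begin{prop}\label{prop:binary}
If $d=2$, then every cycle has $u=v$.
\end{prop}

\subsection{Convergence along even heights}

Here constants may depend on $d$, $M$ and $S$. For $\lambda>0$ and $\ba=(a,b)\in\ell^2\times\ell^2$, define
\[
\cE(\ba):=\langle a^d,Kb^d\rangle-\frac{d\lambda}{d+1}\sum_x\big(a(x)^{d+1}+b(x)^{d+1}\big),\qquad R(\ba):=(Kb^d-\lambda a,\;Ka^d-\lambda b).
\]
Both are continuous polynomials, and $\nabla\cE=d\,\ba^{d-1}R$ coordinatewise. We use the {\L}ojasiewicz inequality~\cite{Loj}: if $\varphi$ is real-analytic near $x_*\in\R^k$, then $|\varphi(x)-\varphi(x_*)|^{1-\theta}\le C|\nabla\varphi(x)|$ near $x_*$ for some $\theta\in(0,1/2]$. We reduce to finite dimensions in the manner of Simon~\cite{Sim}, working with $R$ because the Hessian of $\cE$ is compact.

\begin{lemma}\label{lem:loj}
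If $R(\ba_*)=0$, there are $\theta\in(0,1/2]$ and $C$ such that $|\cE(\ba)-\cE(\ba_*)|^{1-\theta}\le C\|R(\ba)\|_2$ near $\ba_*$.
\end{lemma}

\begin{proof}
Write $\ba=(\ba_{\rm in},\ba_{\rm out})$ for the coordinates inside and outside $[-k,k]$. The derivative of $R$ at $\ba_*$ is $-\lambda$ times the identity plus a compact operator, so its outer block is invertible for large $k$. By the analytic implicit function theorem, the equation $R_{\rm out}=0$ locally determines $\ba_{\rm out}$ as an analytic function of $\ba_{\rm in}$. Let $\hat\ba$ be the resulting point with the same inner part as $\ba$. Then $\|\ba-\hat\ba\|_2\le C\|R(\ba)\|_2$. So on the segment from $\ba$ to $\hat\ba$ we have $\|\nabla\cE\|_2\le C\|R(\ba)\|_2$, and $|\cE(\ba)-\cE(\hat\ba)|\le C\|R(\ba)\|_2^2$. The function $\varphi(\ba_{\rm in}):=\cE(\hat\ba)$ is analytic in finitely many variables and satisfies $|\nabla\varphi|\le C\|R(\ba)\|_2$. Now apply the {\L}ojasiewicz inequality to $\varphi$.
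\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:conv}]
By~\cite[Theorem~1.1]{PSY}, the iterates of $\delta_0$ under $F$ are tight. As $\delta_{\min S}\preceq z_0\preceq\delta_{\max S}$ and $F$ is monotone, $(z_n)$ is precompact in $\ell^1$. So is the sequence $a_n:=Kz_{n-1}/\|Kz_{n-1}\|_{d+1}$. We have $z_n\propto a_n^d$ and $Ka_n^d=\lambda_na_{n+1}$ for some $\lambda_n\in(0,N]$. Since $K$ is symmetric,
\[
\lambda_n=\langle a_{n+1}^d,Ka_n^d\rangle=\lambda_{n+1}\langle a_{n+2},a_n^d\rangle .
\]
For $s,t\in[0,1]$,
\[
\frac{t^{d+1}+ds^{d+1}}{d+1}-ts^d=\int_s^t(w^d-s^d)\,\mathrm dw\ge\frac{(t^d-s^d)^2}{2d}.
\]
Sum this over the coordinates, with $s=a_n(x)$ and $t=a_{n+2}(x)$. We find that $\lambda_n$ increases to a limit $\lambda$ and that
\begin{equation}\label{eq:ascent}
\|a_{n+2}^d-a_n^d\|_2\le CD_n,\qquad\text{where }e_n:=\lambda-\lambda_n\text{ and }D_n:=\sqrt{e_n-e_{n+1}} .
\end{equation}

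Use this $\lambda$ in $\cE$ and $R$, and let $\ba_n:=(a_n,a_{n+1})$. Then $\cE(\ba_n)=\lambda\frac{1-d}{1+d}-e_n$, and
\[
R(\ba_n)=\big(K(a_{n+1}^d-a_{n-1}^d)-e_{n-1}a_n,\;-e_na_{n+1}\big).
\]
Thus $\|R(\ba_n)\|_2\le C(D_{n-1}+e_n)\to0$. The limit points of $(\ba_n)$ form a compact set on which $R=0$ and $\cE=\lambda\frac{1-d}{1+d}$. Cover it by finitely many neighbourhoods from Lemma~\ref{lem:loj}. For some $\theta>0$ and all large $n$ we get $e_n^{1-\theta}\le C(D_{n-1}+e_n)$, and hence $e_n^{1-\theta}\le CD_{n-1}$. By concavity,
\[
D_n^2\le\theta^{-1}e_n^{1-\theta}(e_n^\theta-e_{n+1}^\theta)\le CD_{n-1}(e_n^\theta-e_{n+1}^\theta).
\]
So $D_n\le\frac12D_{n-1}+C(e_n^\theta-e_{n+1}^\theta)$, which gives $\sum_nD_n<\infty$. By~\eqref{eq:ascent} and precompactness, $a_{2n}$ and $a_{2n+1}$ converge in $\ell^1$. The same then holds for $z_{2n}$ and $z_{2n+1}$, and the limits form a cycle because $F$ is continuous.
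\end{proof}

\subsection{No oscillation on the binary tree}

\begin{proof}[Proof of Proposition~\ref{prop:binary}]
Let $\bar K:=K/N$. In this proof we multiply $p$ and $q$ by constants so that $p=\bar Kq^2$ and $q=\bar Kp^2$. Put $\tau:=(p+q)/2$ and $w:=p^2-q^2$. Then $w/(2\tau)=p-q=-\bar Kw$, so
\begin{equation}\label{eq:w}
\sum_x\frac{w(x)^2}{2\tau(x)}=-\langle w,\bar Kw\rangle .
\end{equation}
The Fourier symbol of $\bar K$ takes the values $\sin t/(N\sin(t/N))$ for $0\le t\le N\pi/2$. It is at least $-1/3$ for $N=3$, and at least $-1/4$ for $N=5$. The latter bound persists for $N>5$, since $N\sin(t/N)$ is at least $5\sin(t/5)$ for $t\le5\pi/2$ and at least $5$ for larger $t$. So~\eqref{eq:w} forces $w=0$, provided that $\tau<3/2$ when $M=1$ and $\tau<2$ when $M\ge2$. After a shift, it is enough to bound $\tau(0)$.

We have $\tau=\bar K\omega$, where $\omega:=(p^2+q^2)/2\ge\tau^2$. If $M=1$, then $3\tau(1)>\tau(0)^2+\tau(1)^2\ge2\tau(0)\tau(1)$, as required.

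For general $M$, put $g(j):=1+\omega[-j,j]/\omega[-M,M]$ for $0\le j\le M$, and $g(-1):=1$. The windows $I_j$ and $I_{-j}$ cover $[-M,M]$ and overlap in $[j-M,M-j]$. Hence $\tau(j)+\tau(-j)\ge\tau(0)g(M-j)$. With $c_0:=1$ and $c_j:=2$ for $j\ge1$, this gives
\[
g(j)-g(j-1)=\frac{\omega(\{-j,j\})}{N\tau(0)}\ge\frac{c_j\,\tau(0)}{4N}\,g(M-j)^2 .
\]
Divide by $g(j-1)g(j)$ and sum. The left side telescopes to $1/g(-1)-1/g(M)=1/2$. Since $\sum_jc_j=N$, the inequality between the arithmetic and geometric means gives
\[
\frac12\ge\frac{\tau(0)}4\prod_{j=0}^M\Big(\frac{g(M-j)^2}{g(j-1)g(j)}\Big)^{c_j/N}=\frac{\tau(0)}4\,g(0)^{1/N}>\frac{\tau(0)}4 .\qedhere
\]
\end{proof}

\section{Discussion and open questions}\label{sec:open}

Corollary~\ref{cor:trap} holds for all $d$ and $M$. The exceptional pairs in Theorem~\ref{thm:main} come only from the contraction estimates of Section~\ref{sec:ext}, one of which uses compactness. Theorem~\ref{thm:M1} suggests that they are an artefact of the proof.

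\begin{conjecture}
Theorem~\ref{thm:main} holds for all $d\ge2$ and $M\ge1$.
\end{conjecture}

Theorem~\ref{thm:main} reduces the enumeration of the even-invariant pure phases to a deterministic problem, which we have solved only for $d$ large in terms of $M$.

\begin{question}
Is the number of log-concave cycles, up to shifts, always finite? Is it always at most $8M$?
\end{question}

Extremal Gibbs measures without any invariance are also Markov chains with log-concave marginals, by Lemma~\ref{lem:markov}. We do not expect the converse to hold in that generality.

\begin{question}
Which non-invariant Gibbs measures are extremal?
\end{question}

\section{Estimates for $M=1$}\label{sec:M1}

In this section we prove Theorem~\ref{thm:M1}. By~\cite{BKRS}, each of the two limits exists. It equals $\mu_{u,u}$ for a log-concave fixed point $u$ of $F$, symmetric about $0$ or about $1/2$. Write $r:=r_u$ and $\tau:=r(1)$. By Lemma~\ref{lem:apriori}, $\tau<1$ and $r(x)\le\tau^d$ for $x\ge2$.

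We use the squared Hellinger distance. The function $H(a,b):=(\sqrt a-\sqrt b)^2$ is convex and homogeneous, hence subadditive. Put $h(x):=\E H(L(x),L(x+1))\le2$. By Lemma~\ref{lem:rde}, it suffices to show that $h\equiv0$. From~\eqref{eq:hom},
\begin{equation}\label{eq:h0}
h(x)=2-2\big(\E\sqrt{PL(x)\,PL(x+1)}\big)^d\le d\,\E H\big(PL(x),PL(x+1)\big).
\end{equation}
By log-concavity, the quantile coupling of $Y\sim P(x,\cdot)$ and $Y'\sim P(x+1,\cdot)$ has $Y'-Y\in\{0,1\}$. Let $k(x,y):=\P(Y=y,\,Y'=y+1)$. Its non-zero values are
\begin{gather*}
k(x,x-1)=P(x,x-1),\qquad k(x,x)=1-P(x+1,x)-P(x,x+1)\le r(x),\\
k(x,x+1)=P(x+1,x+2)\le r(x)r(x+1).
\end{gather*}
Splitting the right side of~\eqref{eq:h0} according to $(Y,Y')$ gives
\begin{equation}\label{eq:h1}
h(x)\le d\sum_yk(x,y)h(y).
\end{equation}

We first deal with $x\ge2$. In all the cases below, $\eps:=d\tau^d\le0.3$. By~\eqref{eq:h1}, the finite number $\Lambda:=\sup_{x\ge2}(2d)^{1-x}h(x)$ satisfies $\Lambda\le\frac12\max\{h(1),\Lambda\}+(\eps+2\eps^2)\Lambda$. Hence $\Lambda\le h(1)$, and in particular $h(2)\le2d\,h(1)$. By symmetry, it remains to show that $h(0)=h(1)=0$.

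For $x=0$ we improve~\eqref{eq:h1} using Corollary~\ref{cor:trap}. If $0\le\beta\le\sigma$, $\lambda>1$ and $a\le\lambda b$, then
\begin{equation}\label{eq:block}
H\big(\beta a+(\sigma-\beta)b,\;\sigma b\big)\le\beta^2\Big(\frac{\sqrt\lambda+1}{\sqrt{\sigma+\beta(\lambda-1)}+\sqrt\sigma}\Big)^2H(a,b).
\end{equation}
Indeed, $s\mapsto\sqrt{\beta s^2+\sigma-\beta}$ is convex and increasing on $[0,\infty)$, so the slope of its chord between $1$ and $\sqrt{a/b}$ is at most that between $1$ and $\sqrt\lambda$.

\subsection{The $\{0,1\}$ boundary condition}

Here $u(0)=u(1)$ and $u(-1)=u(2)=\tau u(0)$. The fixed point equation gives $\tau\le\phi(\tau)^d\le\phi(\tau)^2$, where $\phi(t):=(1+t+t^3)/(2+t)$. The function $\phi^2$ is convex on $[0.36,1]$, with $\phi(0.36)^2<0.36$ and $\phi(1)=1$. Hence $\tau\le0.36$. For $d\ge3$, since $\phi$ is increasing, we deduce first that $\tau\le0.6^3$ and then that $\tau\le0.56^d$.

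Corollary~\ref{cor:trap} gives $L(-1)\le L(0)/\tau$ and $L(2)\le L(1)/\tau$. At $x=0$, apply~\eqref{eq:block} to each of the disjoint events $\{Y'=0\}$ and $\{Y=1\}$, with $\sigma=1/(2+\tau)$, $\beta=\tau\sigma$ and $\lambda=1/\tau$. The coefficient is $\beta(1+\sqrt\tau)^2/(1+\sqrt{2-\tau})^2\le\beta/2$. The remaining event $\{Y=0,Y'=1\}$ has probability $\beta$. As $h(-1)=h(1)$,
\[
h(0)\le\frac{d\tau}{2+\tau}\big(h(0)+h(1)\big).
\]
At $x=1$ we have
\[
k(1,0)=\frac1{2+\tau},\qquad k(1,1)\le\frac\tau{(1+\tau)(2+\tau)}+\frac{\tau^{d+1}}{1+\tau},\qquad k(1,2)\le\frac{\tau^{d+1}}{1+\tau}.
\]
So~\eqref{eq:h1} gives
\[
h(1)\le d\Big[\frac{d\tau}{(2+\tau)(2+\tau-d\tau)}+\frac\tau{(1+\tau)(2+\tau)}+\frac{(2d+1)\tau^{d+1}}{1+\tau}\Big]h(1).
\]
For $d=2$ the factor is increasing in $\tau$, and is less than $0.95$ at $\tau=0.36$. For $d\ge3$ we have $d^2\tau\le1.6$ and $d\tau\le0.53$, so the factor is at most $0.55+0.27+0.03<1$. Thus $h(1)=h(0)=0$.

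\subsection{The zero boundary condition}

Let $2\le d\le7$ and $\alpha:=r(0)$. The fixed point equation gives
\begin{equation}\label{eq:alpha}
\alpha=\Big(\frac{1+\alpha+\alpha\tau}{1+2\alpha}\Big)^d,\qquad\tau\le\min\Big\{\alpha,\;\frac{\alpha(1+\tau+\tau^{d+1})}{1+\alpha+\alpha\tau}\Big\}^d .
\end{equation}
The first right side decreases in $\alpha$ and increases in $\tau$, and the second increases in both. By~\cite[Proposition~2.8]{BKRS}, $\alpha\le.7,\,.6,\,.5,\,.4,\,.32,\,.27$ for $d=2,\dots,7$, and $\tau\le.27,\,.2$ for $d=2,3$. The second relation in~\eqref{eq:alpha} then gives $\tau\le.23,\,.08,\,.0625,\,.011$ for $d=2,\dots,5$. Using the first relation, and then the second once more, we obtain the bounds on $\alpha$ and $\tau$ in Table~\ref{table}.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$d$ & 2&3&4&5&6&7\\ \hline
$\alpha$ & .62&.47&.4&.34&.32&.27\\ \hline
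$\tau$ & .2&.08&.03&.005&.002&.0002\\ \hline
$\gamma$ & .170&.138&.125&.114&.111&.100\\ \hline
$\Theta$ & .97&.93&.92&.87&.98&.97\\ \hline
\end{tabular}
\caption{Upper bounds for the zero boundary condition. The last two rows are obtained by substituting the bounds on $\alpha$ and $\tau$ into~\eqref{eq:gamma} and~\eqref{eq:Theta}.}\label{table}
\end{table}

Corollary~\ref{cor:trap} gives $L(-1)\le\alpha^{-2}L(0)$. Put $s:=1+\alpha+\alpha\tau$. At $x=0$, apply~\eqref{eq:block} to the event $\{Y'=0\}$, with $\beta=\alpha/(1+2\alpha)$, $\sigma=1/s=\alpha^{-1/d}/(1+2\alpha)$ and $\lambda=\alpha^{-2}$. This replaces $k(0,-1)$ in~\eqref{eq:h1} by
\begin{equation}\label{eq:gamma}
\gamma:=\frac{(1+\alpha)^2}{1+2\alpha}\Big(\sqrt{\alpha^{-1/d}+\alpha^{-1}-\alpha}+\sqrt{\alpha^{-1/d}}\Big)^{-2}.
\end{equation}
The other coefficients satisfy
\[
k(0,0)=\frac{1+\alpha}{1+2\alpha}-\frac1s\le\frac{\alpha^2}{(1+\alpha)(1+2\alpha)}+\frac\tau4,\qquad k(0,1)=\frac{\alpha\tau}s .
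\]
At $x=1$, \eqref{eq:h1} gives $(1-d\tau-2d^2\tau^{d+1})h(1)\le d\,h(0)/s$. Since $h(-1)=h(0)$ and $\alpha/s^2\le1/(4(1+\tau))$, we conclude that $h(0)\le\Theta\,h(0)$, where
\begin{equation}\label{eq:Theta}
\Theta:=d\Big[\gamma+\frac{\alpha^2}{(1+\alpha)(1+2\alpha)}+\frac\tau4+\frac{d\tau}{4(1+\tau)(1-d\tau-2d^2\tau^{d+1})}\Big].
\end{equation}
Each term is non-decreasing in $\alpha$ and $\tau$, so $\Theta<1$ by Table~\ref{table}. Thus $h(0)=h(1)=0$, which completes the proof of Theorem~\ref{thm:M1}.\qed

\end{document}
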